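\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\title{The capacity of exact repair codes with unequal nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask for the capacity of an exact-repair storage system whose nodes differ in size and in repair bandwidth. For equal nodes and $k=d$ the answer was recently given by Tian. We prove that the file size of any exact-repair code, linear or not, is at most a sum with one term for each node, and that the term depends only on the parameters of that node. A node of size $\alpha$ and bandwidth $\gamma$ contributes at most $\alpha\gamma/(\alpha+\gamma)$. For $k=d=n-1$ the sum equals the capacity as soon as each type of node occurs often enough. In all other cases it exceeds the capacity by at most the contents of logarithmically many nodes. We also give an outer bound for arbitrary link capacities. Both bounds come from a single inequality, in which auxiliary random variables are released after delays that depend on the node and on the time.
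\end{abstract}

\section*{Introduction}

A regenerating code, in the sense of Dimakis, Godfrey, Wu, Wainwright and Ramchandran \cite{DGWWR10}, spreads a file of size $B$ over $n$ nodes. Any $k$ nodes determine the file, and a lost node can be replaced using short messages from any $d$ others. Repair is exact if the replacement holds the same data as the lost node. In the standard model every node has the same size $\alpha$ and the same repair bandwidth $\gamma=d\beta$. Actual systems mix large and small disks and fast and slow connections, and we let each node have its own parameters. As a small example with $n=6$ and $k=d=5$, store four bits as
\begin{equation} \label{six}
x,\quad x,\quad y,\quad z,\quad t,\quad y+z+t.
\end{equation}
Each of the first two nodes is repaired from one bit and each of the last four from three bits. The two kinds of nodes never help each other. One may ask whether they could store more, with the same resources, by using long blocks and a code that mixes them. We will see that they cannot, and that this is the general rule.

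For equal nodes, Tian \cite{T14} showed that a $(4,3,3)$ code satisfies $3B\le 4\alpha+6\beta$, which separates exact repair from functional repair. Sasidharan, Senthoor and Kumar \cite{SSK13} and Duursma \cite{D14} gave outer bounds for general parameters. For $k=d$, the layered codes \cite{TSAVK15} and the determinant codes \cite{EM16} store a file of size $(d+1)\,\phi(\alpha,\gamma)$, where $\gamma\le d\alpha$ and
\begin{equation} \label{phi}
\phi(\alpha,\gamma)=\min_{m=1,2,\ldots}\left(\frac{m-1}{m+1}\,\alpha+\frac{\gamma}{m(m+1)}\right)~\le~\frac{\alpha\gamma}{\alpha+\gamma}.
\end{equation}
This was proved optimal among linear codes in \cite{PK15}, \cite{EMT15}, \cite{D19}, and very recently among all codes by Tian \cite{T26}. The preprints \cite{Lin26} and \cite{Four26} treat equal nodes with $k<d$, for linear codes and for $k=4$ respectively.

Systems with unequal nodes or links have been studied mainly under functional repair \cite{EEHP13}, \cite{YSS15}, \cite{SCYM}. The general tool for exact repair is the averaging argument of Ernvall, El Rouayheb, Hollanti and Poor \cite{EEHP13}. In combination with \cite{T26} it gives
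\begin{equation} \label{avg}
B\le n\,\phi(\bar\alpha,\bar\gamma),
\end{equation}
with $\bar\alpha$ and $\bar\gamma$ the averages over the nodes. For the parameters of (\ref{six}) this is $B\le 25/6$. For $n/6$ copies of those nodes it leaves a gap that grows linearly with $n$.

Our main result (Theorems \ref{thm-sum} and \ref{thm-cap}) moves the average outside the function $\phi$ and shows that the resulting bound is attained.

\begin{quote}
\emph{Let node $j$ have size $\alpha_j$, and let $\gamma_j$ be the smaller of its download bandwidth and its total upload bandwidth. Every exact-repair code satisfies}
\[
B~\le~\Phi:=\sum_{j=1}^n\phi(\alpha_j,\gamma_j).
\]
\emph{For $k=d=n-1$ the capacity $C$ equals $\Phi$ if each pair $(\alpha_j,\gamma_j)$ is shared by at least $\lceil\gamma_j/\alpha_j\rceil+1$ nodes. For arbitrary parameters, with $\amax=\max_j\alpha_j$ and $m=\max_j\lceil\gamma_j/\alpha_j\rceil$,}
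\[
\Phi-\amax\ln(m+1)~\le~C~\le~\Phi.
\]
\end{quote}

Thus the capacity is additive over the nodes, and the cost of having unequal nodes is the gap in Jensen's inequality for $\phi$. The error term in the last line does not grow with $n$. For general $(n,k,d)$ with $n-k=o(n)$ and bounded $m$, the capacity is $\Phi-o(n)\amax$ (Corollary \ref{cor-nkd}). As far as we know the bound $B\le\Phi$ is new even for linear codes. For those it becomes a lower bound on the rank of a block matrix (Corollary \ref{cor-rank}).

Another outer bound (Theorem \ref{thm-w}) applies when each link has its own capacity. For $k=d=n-1$ it contains the cut-set bounds and the inequalities of \cite{T26} as the cases with weights $0$ and $1$.

The proofs build on two ideas from earlier work: the ordered repair inequality of Duursma \cite{D19}, and its use in \cite{T26} together with conditional copies in the manner of Zhang and Yeung \cite{ZY98}. In \cite{T26} all nodes release a copy at the same moment, once per round, and for that reason all nodes receive the same coefficients. What we add is that each node releases its copies on its own schedule.

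Some cases are not settled here. We do not find the exact capacity when a few nodes are very different from all the others, when the link capacities are arbitrary, or when $k<n-1$.

Section \ref{S:1} states the problem. Section \ref{S:2} introduces schedules and proves the inequality behind both bounds. Section \ref{S:3} derives the bound for arbitrary links and Section \ref{S:4} the additive bound. Section \ref{S:5} matches the additive bound with layered codes.

\section{An optimization problem with unequal parameters} \label{S:1}

A code consists of random variables $W_1,\ldots,W_n$ and $S_i^j$, for $i\neq j$, each with finitely many values, such that
\begin{equation} \label{code}
H(S_i^j\,|\,W_i)=0,\qquad H(W_j\,|\,S_i^j:i\neq j)=0.
\end{equation}
Here $W_j$ is the content of node $j$ and $S_i^j$ is the message from node $i$ for the repair of node $j$. The file and $W=(W_1,\ldots,W_n)$ determine each other, so the file size is $B=H(W)$. Any $n-1$ nodes determine $W$, and (\ref{code}) describes the case $k=d=n-1$. An exact-repair $(n,k,d)$ code with other $k$ and $d$ also satisfies (\ref{code}): fix one set of helpers for each node and let the remaining messages be constant. Our outer bounds therefore hold for all $k$ and $d$. We assume nothing about the distribution of $W$ or about the encoding and repair functions.

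Storage is limited by $H(W_j)\le\alpha_j$, with $\alpha_j>0$. Bandwidth is limited either per link,
\begin{equation} \label{link}
H(S_i^j)\le\beta_{ij},
\end{equation}
or per node,
\begin{equation} \label{node}
\sum_{i\neq j}H(S_i^j)\le\gamma_j^-,\qquad \sum_{i\neq j}H(S_j^i)\le\gamma_j^+.
\end{equation}
The first sum is what node $j$ downloads when it fails. The second is what it uploads, added over the failures of the other nodes. One of the two limits may be infinite, and we put $\gamma_j=\min(\gamma_j^-,\gamma_j^+)$. Limits per link imply limits per node.

The capacity $C$ is the supremum of $B/N$ over all $N>0$ and all codes that obey the limits multiplied by $N$. All our inequalities are homogeneous, so that they bound $C$ as well as $B$.

\subsection{Layers and the function $\phi$}

A \emph{layer} on a set $L$ of $t\ge2$ nodes consists of $t$ uniform bits with sum zero, one at each node of $L$. It adds $t-1$ to the file size. At each node of $L$ it adds $1$ to the storage and $t-1$ to both the download and the upload. One unit of storage in a layer of size $t$ thus carries $1-1/t$ units of file. Sums of independent layers are the layered codes of \cite{TSAVK15}. A layer may be given any real weight $\lambda\ge0$, by taking $\lfloor N\lambda\rfloor$ copies with $N$ large. The code (\ref{six}) has two layers.

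For integers $m\ge1$ and real $t>0$,
\begin{equation} \label{ident}
\frac{m-1}{m+1}+\frac{t-1}{m(m+1)}=1-\frac1t+\frac{(t-m)(t-m-1)}{t\,m(m+1)}.
\end{equation}
Take $t=1+\gamma/\alpha$. The last term is at most zero if $m\le t\le m+1$ and is positive otherwise. So the minimum in (\ref{phi}) is attained at $m=\max(1,\lceil\gamma/\alpha\rceil)$. The inequality in (\ref{phi}) follows as well, with equality when $\gamma/\alpha$ is an integer.

\subsection{Relation to independent sets}

Suppose that every node stores one bit and that node $j$ is repaired by reading $r_j$ other nodes in full. In a random order, node $j$ comes after all its helpers with probability $1/(r_j+1)$, and then it adds no entropy. Hence $B\le\sum_j r_j/(r_j+1)$. This is the argument for the Caro--Wei bound on independent sets \cite{Caro}, \cite{Wei}, and for the coding lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}.

When every node sends a short coded message to every other node, the same argument gives only the cut-set bound. For equal nodes with $1\ll\gamma/\alpha\ll n$, that bound accounts for about half of the redundancy $n\alpha-B$. Theorem \ref{thm-sum} says that the Caro--Wei bound nevertheless remains true, with $\gamma_j/\alpha_j$ in the place of $r_j$.

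\section{Schedules of random variables} \label{S:2}

In this section the nodes are taken in a fixed order $1,\ldots,n$. We write $W_{>i}=(W_{i+1},\ldots,W_n)$ and
\[
R=\sum_i H(W_i)-B.
\]
We call $Q=(Q_1,\ldots,Q_n)$ \emph{local} if the $Q_i$ are independent given $W$ and each $Q_i$ depends on $W$ only through $W_i$. In other words, each node passes its content through its own channel. The following two inequalities are the conditional forms of those used in \cite{D19} and \cite{T26}.

\begin{proposition} \label{P-two}
For local $Q$, and for each $j$,
\begin{align}
\sum_i\big[H(W_i|Q_i)-H(W_i|W_{>i},Q)\big]&~\le~R, \label{store}\\
H(W_j|W_{>j},Q)&~\le~\sum_{i<j}\big[H(S_i^j|Q_i)-H(S_i^j|W_{>i},Q)\big]. \label{repair}
\end{align}
\end{proposition}

\begin{proof}
Since $H(Q|W)=\sum_iH(Q_i|W_i)$, we have $I(W;Q)\le\sum_iI(W_i;Q_i)$. By the chain rule,
\[
\sum_iH(W_i|W_{>i},Q)=B-I(W;Q)\ge B-\sum_iH(W_i)+\sum_iH(W_i|Q_i),
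\]
which is (\ref{store}). For (\ref{repair}), note that $W_{>j}$ and $S_1^j,\ldots,S_{j-1}^j$ determine $W_j$. Therefore
\[
H(W_j|W_{>j},Q)=\sum_{i<j}I(W_j;S_i^j\,|\,S_{i+1}^j,\ldots,S_{j-1}^j,W_{>j},Q).
\]
Write the $i$-th term as a difference of two conditional entropies of $S_i^j$. The first is at most $H(S_i^j|Q_i)$. The second is at least $H(S_i^j|W_{>i},Q)$, because $W_{>i}$ determines $W_j$, $W_{>j}$ and $S_{i+1}^j,\ldots,S_{j-1}^j$.
\end{proof}

We will apply the proposition to a family $Q(\rho)$. The parameter $\rho$ is the time that remains, and it runs down from $1$ to $0$. At time $\rho$, node $i$ prepares a copy of $(W_{>i},Q(\rho))$, and it releases the copy after a delay $\Delta_i(\rho)$.

A \emph{schedule} is a function $\Delta:[0,1]\to[0,1]$ with $\Delta(0)=0$ such that both $\Delta(\rho)$ and $f(\rho)=\rho-\Delta(\rho)$ are nondecreasing. Both functions are then $1$-Lipschitz. Given a schedule $\Delta_i$ for each node, with release times $f_i(\rho)=\rho-\Delta_i(\rho)$, let
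\begin{equation} \label{price}
c_{ij}=\max_{0\le\rho\le1}\big[\Delta_j(\rho)-\Delta_j(f_i(\rho))\big].
\end{equation}

\begin{theorem} \label{thm-sched}
For every code and all schedules $\Delta_1,\ldots,\Delta_n$,
\[
B~\le~\sum_i f_i(1)\,H(W_i)+\sum_{i<j}c_{ij}\,H(S_i^j).
\]
\end{theorem}

\begin{proof}
Let $0<\epsilon<1$. The function $\max(\Delta_i(\rho),\min(\rho,\epsilon))$ is again a schedule, and using it in place of $\Delta_i$ changes each coefficient by at most $3\epsilon$. So we may assume that $\Delta_i(\rho)=\rho$ on $[0,\epsilon]$ for all $i$.

For $\sigma\in[0,1]$ let $g_i(\sigma)=\max\{\rho\in[0,1]:f_i(\rho)\le\sigma\}$. Then $g_i$ is nondecreasing, $g_i(\sigma)\ge\sigma$, and
\begin{equation} \label{galois}
g_i(\sigma)\ge\rho\quad\Longleftrightarrow\quad\sigma\ge f_i(\rho).
\end{equation}
If $g_i(\sigma)<1$ then $f_i(g_i(\sigma))=\sigma$ and $g_i(\sigma)\ge\epsilon$, so that $g_i(\sigma)-\sigma=\Delta_i(g_i(\sigma))\ge\epsilon$.

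\medskip\noindent\emph{The variables.}
We define a local $Q(\sigma)$ for every $\sigma\in[0,1]$. Put
\[
Y_i(\rho)=(W_{>i},Q(\rho))\quad\text{for }\rho<1,\qquad Y_i(1)=\text{a constant}.
\]
Given $W$, draw $Q_i(\sigma)$ from the conditional distribution of $Y_i(g_i(\sigma))$ given $W_i$, independently for different $i$. Thus
\begin{equation} \label{copy}
(W_i,Q_i(\sigma))\quad\text{has the same distribution as}\quad(W_i,Y_i(g_i(\sigma))).
\end{equation}
The definition of $Q(\sigma)$ refers only to $Q(\rho)$ with $\sigma+\epsilon\le\rho<1$. The recursion therefore stops after at most $1/\epsilon$ steps, and all variables take finitely many values. No joint distribution for different times is needed.

\medskip\noindent\emph{Monotonicity.}
Write $Y'\preceq Y$ if the channel from $W_i$ to $Y'$ is the channel from $W_i$ to $Y$ followed by a stochastic map. We claim that for $\sigma\le\sigma'$ and all $i$,
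\[
Q_i(\sigma')\preceq Q_i(\sigma)\qquad\text{and}\qquad Y_i(\sigma')\preceq Y_i(\sigma).
\]
The first relation, for all nodes, implies the second. This is clear if $\sigma'=1$. Otherwise apply the $n$ stochastic maps independently to the components of $Q(\sigma)$, which turns the distribution of $(W,Q(\sigma))$ into that of $(W,Q(\sigma'))$.

We prove the first relation by downward induction on $\sigma$ in steps of $\epsilon$. If $g_i(\sigma')=1$ then $Q_i(\sigma')$ is constant. If not, then $\sigma+\epsilon\le g_i(\sigma)\le g_i(\sigma')<1$. By induction $Y_i(g_i(\sigma'))\preceq Y_i(g_i(\sigma))$, and (\ref{copy}) completes the step.

It follows that the functions
\[
u_i(\rho)=H(W_i|Y_i(\rho)),\qquad s_{ij}(\rho)=H(S_i^j|Y_i(\rho))
\]
are nondecreasing on $[0,1]$, with $u_i(1)=H(W_i)$ and $s_{ij}(1)=H(S_i^j)$. By (\ref{copy}), Proposition \ref{P-two} for $Q(\rho)$ with $\rho<1$ reads
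\begin{align}
\sum_i\big[u_i(g_i(\rho))-u_i(\rho)\big]&~\le~R, \label{store2}\\
u_j(\rho)&~\le~\sum_{i<j}\big[s_{ij}(g_i(\rho))-s_{ij}(\rho)\big]. \label{repair2}
\end{align}

\medskip\noindent\emph{Storage.}
By (\ref{galois}), the set of $\sigma$ with $g_i(\sigma)<\rho$ is $[0,f_i(\rho))$. So $g_i$ maps Lebesgue measure on $[0,1]$ to the measure $df_i$ plus an atom of mass $1-f_i(1)=\Delta_i(1)$ at the point $1$. Hence
\[
\int_0^1\big[u_i(g_i(\rho))-u_i(\rho)\big]\,d\rho=\Delta_i(1)H(W_i)-\int_0^1u_i\,d\Delta_i,
\]
and integration of (\ref{store2}) gives
\begin{equation} \label{store3}
\sum_i\Delta_i(1)H(W_i)~\le~R+\sum_j\int_0^1u_j\,d\Delta_j.
\end{equation}

\medskip\noindent\emph{Repair.}
Fix $i<j$. For $0\le y<H(S_i^j)$ let
\[
E_y=\{\rho:s_{ij}(\rho)\le y<s_{ij}(g_i(\rho))\},\qquad \tau=\inf\{\rho:s_{ij}(\rho)>y\}.
\]
A point $\rho\in E_y$ has $\rho\le\tau\le g_i(\rho)$. By (\ref{galois}), $E_y$ lies in the interval $[f_i(\tau),\tau]$, and so it has measure at most $c_{ij}$ with respect to $d\Delta_j$. By Fubini's theorem,
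\[
\int_0^1\big[s_{ij}(g_i(\rho))-s_{ij}(\rho)\big]\,d\Delta_j(\rho)=\int_0^{H(S_i^j)}\Big(\int_{E_y}d\Delta_j\Big)dy~\le~c_{ij}H(S_i^j).
\]
With (\ref{repair2}) this gives $\int_0^1 u_j\,d\Delta_j\le\sum_{i<j}c_{ij}H(S_i^j)$. Substitute in (\ref{store3}) and use $R=\sum_iH(W_i)-B$.
\end{proof}

All coefficients are nonnegative, so the entropies in the theorem may be replaced by their limits. If repair is only approximate, with $H(W_j|S_i^j:i\neq j)\le\eta_j$, then (\ref{repair}) gains a term $\eta_j$ and the bound gains at most $\sum_j\eta_j$. By Fano's inequality our results also cover codes with vanishing error probability.

\begin{example}
Let the code be one layer on the nodes $j_1<\cdots<j_t$. Put $\rho_0=1$ and $\rho_s=f_{j_s}(\rho_{s-1})$. Then $Q_{j_s}(\sigma)$ determines $W_{j_s}$ exactly when $\sigma<\rho_s$, so the bits of the layer are released one after the other. During the interval $[\rho_s,\rho_{s-1})$ the bit at $j_s$ is determined by the later nodes and the released bits, but has not itself been released. Inequality (\ref{store2}) says that the single parity check can serve only one node at a time.
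\end{example}

\subsection{Parity check matrices} \label{S:pc}

Duursma \cite[Section 2.1]{D14} describes linear codes with $n=d+1$ by block matrices. Let $A=(A_{ji})$ be a block matrix over a finite field, with invertible diagonal blocks of sizes $\alpha_1,\ldots,\alpha_n$. Let $W$ be uniform on the kernel of $A$ and put $S_i^j=A_{ji}W_i$. Block row $j$ expresses $W_j$ in the messages $S_i^j$, so (\ref{code}) holds. With entropy measured in field symbols,
\[
H(W_j)\le\alpha_j,\qquad H(S_i^j)\le\operatorname{rank}A_{ji},\qquad B=\sum_j\alpha_j-\operatorname{rank}A.
\]
Every outer bound below is therefore also a lower bound for the rank of $A$.

\section{First outer bound} \label{S:3}

We first give each node a fixed integer delay $w_i$, measured on a clock with $c$ ticks.

\begin{theorem} \label{thm-w}
Let $c\ge1$ and $0\le w_1,\ldots,w_n\le c$ be integers. Under the limits (\ref{link}), for every order of the nodes,
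\[
\binom{c+1}{2}B~\le~\sum_i\binom{c+1-w_i}{2}\alpha_i+\sum_{i<j}w_iw_j\,\beta_{ij}.
\]
\end{theorem}

\begin{proof}
Let $P(x)=\int_0^x\lceil y\rceil\,dy$ for $x\ge0$ and $P(x)=0$ for $x\le 0$. At integers $x\ge0$ we have $P(x)=\binom{x+1}{2}$. Write $\rho=P(x)/P(c)$ with $0\le x\le c$ and define
\[
f_i(\rho)=P(x-w_i)/P(c).
\]
This is nondecreasing in $\rho$. As a function of $x$, the quantity $P(c)\Delta_j=P(x)-P(x-w_j)$ has derivative $\min(\lceil x\rceil,w_j)$ away from the integers, which lies between $0$ and $w_j$. So $\Delta_j$ is a schedule. Passing from $\rho$ to $f_i(\rho)$ lowers $x$ by at most $w_i$, and hence $c_{ij}\le w_iw_j/P(c)$. Finally $f_i(1)=P(c-w_i)/P(c)$. Apply Theorem \ref{thm-sched}.
\end{proof}

The choice $c=1$ gives the cut-set bounds for $k=d=n-1$. The choice $w_1=\cdots=w_n=1$ gives the inequalities of \cite{T26}, among them $3B\le4\alpha+6\beta$ for $n=4$ and $c=2$. On a single layer $L$, with $w(L)=\sum_{i\in L}w_i$, the two sides of the theorem differ by
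\[
(w(L)-c)(w(L)-c-1)/2.
\]
These are the hypermetric inequalities \cite{DL97} with nonnegative weights. The theorem extends them from layered codes to all codes.

\begin{corollary}
Put $\beta_{ii}=\alpha_i$. For every nonzero vector $z$ of nonnegative reals,
\[
\sum_i\alpha_i-B~\ge~\frac{\big(\sum_iz_i\alpha_i\big)^2}{\sum_{i,j}z_iz_j\beta_{ij}}.
\]
\end{corollary}

\begin{proof}
For $z\in[0,1]^n$ take $w_i=\lfloor cz_i\rfloor$, let $c\to\infty$, and average over an order and its reverse. This gives
\[
B\le\sum_i(1-z_i)^2\alpha_i+\sum_{i\neq j}z_iz_j\beta_{ij}.
\]
The right side does not decrease when a coordinate is raised above $1$, so the inequality holds for all $z\ge0$. Now replace $z$ by its best positive multiple.
\end{proof}

When $\alpha_i=1$ and $(\beta_{ij})_{i\neq j}$ is the adjacency matrix of a graph, the best $z$ gives the independence number, by the theorem of Motzkin and Straus \cite{MS65}.

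\begin{example}
Take a $(5,4,4)$ system with node sizes $10,8,8,8,8$ and with $\beta_{ij}=4$ on all links. The best bound with $w=(1,1,1,1,1)$ is $B\le82/3$. For $c=3$ and $w=(2,1,1,1,1)$,
\[
6B\le10+3\cdot32+2\cdot16+24=162,
\]
that is, $B\le27$. Place one layer on each of the fifteen sets $L$ with $w(L)\in\{3,4\}$. These are four pairs, ten triples and one set of size four. The resulting code meets all the limits and has $B=4+20+3=27$.
\end{example}

\section{Second outer bound} \label{S:4}

To prove $B\le\Phi$ we need an inequality that is tight, at node $j$, for layers of the two sizes $m_j$ and $m_j+1$, where $m_j$ varies with $j$. Fixed delays cannot do this in general, because two tight sizes for node $j$ force $w_j=1$ and $c=m_j$. We use delays that depend on the remaining time in a different way for each node. For $p>0$ let
\begin{equation} \label{Dp}
\Delta_p(\rho)=\min_{q=1,2,\ldots}\Big(\frac{\rho}{q}+(q-1)p\Big),\qquad
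f_p(\rho)=\rho-\Delta_p(\rho)=\max_{q=1,2,\ldots}(q-1)\Big(\frac{\rho}{q}-p\Big).
\end{equation}
One may think of $q$ as a guess for the number of nodes in the layer that are still to be released. The remaining time is divided equally among them, and the node is charged $p$ for each of the others. Both functions in (\ref{Dp}) are nondecreasing and vanish at $0$, so $\Delta_p$ is a schedule.

\begin{proposition} \label{P-price}
For $p,p'>0$ and $0\le\rho\le1$,
\[
\Delta_{p'}(\rho)-\Delta_{p'}(f_p(\rho))\le p+p'.
\]
If $p=1/(m(m+1))$ for an integer $m\ge1$, then $f_p(1)=(m-1)/(m+1)$.
\end{proposition}

\begin{proof}
Let $\sigma=f_p(\rho)$ and let $q$ attain the minimum in $\Delta_{p'}(\sigma)$. Using $q+1$ in the maximum for $f_p(\rho)$ gives $\sigma\ge q(\rho/(q+1)-p)$, that is, $\rho/(q+1)\le\sigma/q+p$. Using $q+1$ in the minimum for $\Delta_{p'}(\rho)$ then gives
\[
\Delta_{p'}(\rho)\le\frac{\rho}{q+1}+qp'\le\frac{\sigma}{q}+(q-1)p'+p+p'=\Delta_{p'}(\sigma)+p+p'.
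\]
For the second claim, (\ref{ident}) with $t=q$ shows that
\[
(q-1)\Big(\frac1q-p\Big)=\frac{m-1}{m+1}-\frac{(q-m)(q-m-1)}{q\,m(m+1)}.
\]
The maximum over integers $q$ is reached at $q=m$.
\end{proof}

Theorem \ref{thm-sched} now charges $p_i+p_j$ for the message from the earlier to the later node of each pair. It remains to choose the order so that each node pays only for its own traffic.

\begin{proposition} \label{P-order}
Let $p_j=p_j^++p_j^->0$, with $p_j^+,p_j^-\ge0$. There is a random order of the nodes such that, for all $i\neq j$,
\[
\Pr(i\text{ precedes }j)=\frac{p_i^++p_j^-}{p_i+p_j}.
\]
\end{proposition}

\begin{proof}
Draw the nodes one at a time without replacement, each with probability proportional to $p_j$. When node $j$ is drawn, give it the first free position with probability $p_j^+/p_j$ and the last free position otherwise. Node $i$ is drawn before node $j$ with probability $p_i/(p_i+p_j)$. It precedes $j$ if it is drawn earlier and goes to the front, or if $j$ is drawn earlier and goes to the back.
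\end{proof}

\begin{theorem} \label{thm-sum}
Under the limits (\ref{node}), every code satisfies
\[
B~\le~\sum_{j=1}^n\phi(\alpha_j,\gamma_j)~\le~\sum_{j=1}^n\frac{\alpha_j\gamma_j}{\alpha_j+\gamma_j}.
\]
\end{theorem}

\begin{proof}
Let $m_j$ attain the minimum in $\phi(\alpha_j,\gamma_j)$ and put $p_j=1/(m_j(m_j+1))$. Give node $j$ the schedule $\Delta_{p_j}$. By Theorem \ref{thm-sched} and Proposition \ref{P-price}, for every order of the nodes,
\[
B\le\sum_j\frac{m_j-1}{m_j+1}\,\alpha_j+\sum_{i\text{ precedes }j}(p_i+p_j)H(S_i^j).
\]
Let $(p_j^+,p_j^-)=(p_j,0)$ if $\gamma_j=\gamma_j^+$, and $(p_j^+,p_j^-)=(0,p_j)$ otherwise. For the random order of Proposition \ref{P-order} the last sum has expected value
\[
\sum_{i\neq j}(p_i^++p_j^-)H(S_i^j)=\sum_j\Big(p_j^+\sum_{i\neq j}H(S_j^i)+p_j^-\sum_{i\neq j}H(S_i^j)\Big)\le\sum_jp_j\gamma_j.
\]
This proves the first inequality. The second is (\ref{phi}).
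\end{proof}

The function $\phi$ is concave, so the theorem implies (\ref{avg}).

\begin{example}
For the parameters of (\ref{six}), take $m_1=m_2=1$ and $m_3=\cdots=m_6=3$. Then
\[
B\le\frac{\gamma_1+\gamma_2}{2}+\sum_{j=3}^6\Big(\frac{\alpha_j}{2}+\frac{\gamma_j}{12}\Big)=1+3=4,
\]
and the code (\ref{six}) is optimal. It remains optimal if only the downloads, or only the uploads, are limited.
\end{example}

\begin{corollary} \label{cor-rank}
Let $A=(A_{ji})$ be a block matrix over any field, with invertible diagonal blocks of sizes $\alpha_j$. Let $\gamma_j$ be the smaller of $\sum_{i\neq j}\operatorname{rank}A_{ji}$ and $\sum_{i\neq j}\operatorname{rank}A_{ij}$. Then
\[
\operatorname{rank}A~\ge~\sum_j\big(\alpha_j-\phi(\alpha_j,\gamma_j)\big)~\ge~\sum_j\frac{\alpha_j^2}{\alpha_j+\gamma_j}.
\]
\end{corollary}

\begin{proof}
For a finite field, apply the theorem to the code of Section \ref{S:pc}. In general, the entries of $A$ and the inverses of its nonzero minors generate a finitely generated ring. Its quotient by a maximal ideal is a finite field, over which all submatrices keep their rank.
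\end{proof}

\section{Using the bound in combination with layered codes} \label{S:5}

Assume that $\gamma_j>0$ for all $j$, and let $m_j=\lceil\gamma_j/\alpha_j\rceil$ and $m=\max_jm_j$. Node $j$ reaches its term $\phi(\alpha_j,\gamma_j)$ if it can spend an amount $x_{j,t}$ of storage in layers of size $t$, where
\[
x_{j,m_j}=m_j\alpha_j-\gamma_j,\qquad x_{j,m_j+1}=\gamma_j-(m_j-1)\alpha_j,
\]
and $x_{j,t}=0$ for all other $t$. Indeed, these amounts are nonnegative and
\begin{equation} \label{xs}
\sum_tx_{j,t}=\alpha_j,\qquad\sum_t(t-1)x_{j,t}=\gamma_j,\qquad\sum_t\Big(1-\frac1t\Big)x_{j,t}=\phi(\alpha_j,\gamma_j).
\end{equation}
Size $t=1$ stands for storage that is left unused. We call the parameters \emph{balanced} if
\[
t\,x_{j,t}\le\sum_ix_{i,t}\qquad\text{for all $j$ and all $t\ge2$}.
\]
This holds if each pair $(\alpha_j,\gamma_j)$ is shared by at least $m_j+1$ nodes. It does not require that any two nodes be equal.

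\begin{theorem} \label{thm-cap}
Let $k=d=n-1$, with limits (\ref{node}). If the parameters are balanced then $C=\Phi$. For all parameters,
\[
\Phi-\amax\ln(m+1)~\le~C~\le~\Phi.
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{thm-sum}.

The vertices of the polytope $\{y\in[0,1]^n:\sum_jy_j=t\}$ are the indicator vectors of the sets of size $t$. In the balanced case, for each $t\ge2$, the vector $(x_{j,t})_j$ is therefore a nonnegative combination of such indicator vectors. Use the coefficients as weights for layers. By (\ref{xs}) this code obeys the limits and stores $\Phi$.

In general, treat the sizes $t=m+1,m,\ldots,2$ in turn. At size $t$, let $y_j$ be the amount $x_{j,t}$ plus whatever node $j$ has left from larger sizes, so that $y_j\le\alpha_j$. While at least $t$ of the $y_j$ are positive, place a layer on $t$ such nodes, with weight equal to the least of their $y_j$, and subtract this weight from each of them. Every step makes one more $y_j$ zero. At the end at most $t-1$ nodes have storage left, in total at most $(t-1)\amax$, and we pass it on to size $t-1$.

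Passing storage to a smaller size lowers the bandwidth, so the limits are obeyed. Each unit that passes from size $t$ to size $t-1$ lowers the file size by $1/(t(t-1))$. The total loss is at most
\[
\amax\sum_{t=2}^{m+1}\frac1t~\le~\amax\ln(m+1). \qedhere
\]
\end{proof}

The additive bound can also be tight when the limits are given per link.

\begin{example}
Let $n=ru$ nodes of size $\alpha$ be placed in $r$ racks of $u$ nodes each, as in the clustered model of \cite{SCYM}, and let $k=d=n-1$. Links have capacity $\beta_1$ inside a rack and $\beta_2$ between racks. Put
\[
\gamma=(u-1)\beta_1+(n-u)\beta_2.
\]
If $r$ and $u$ are both at least $\lceil\gamma/\alpha\rceil+1$, then $C=n\,\phi(\alpha,\gamma)$. The upper bound is Theorem \ref{thm-sum}. For the lower bound, spread a fraction $(u-1)\beta_1/\gamma$ of each $x_{j,t}$ evenly over the layers that lie inside a rack. Spread the rest evenly over the layers with at most one node in each rack. By symmetry the two kinds of links carry $\beta_1$ and $\beta_2$.
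\end{example}

Finally, we allow the system to survive more than one failure. Now any $k$ nodes must determine the file, and node $j$ must be repairable from any $d$ other nodes with download at most $\gamma_j$. Uploads are not limited.

\begin{corollary} \label{cor-nkd}
Let $k\le d\le n-1$ and $e=n-1-k$. For every integer $\nu\ge m+e+1$,
\[
\Big(1-\frac{e}{\nu}\Big)\Phi-m\nu\,\amax~\le~C~\le~\Phi.
\]
In particular, $C=\Phi-o(n)\amax$ if $m$ is bounded and $n-k=o(n)$.
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm-sum}. For the lower bound let $d'=\nu-1-e\ge m$. For $2\le t\le d'+1$, Elyasi and Mohajer \cite{EM16} construct an exact-repair $(\nu,d',d')$ code with
\[
\alpha=\binom{d'}{t-1},\qquad\beta=\binom{d'-1}{t-2},\qquad B=(t-1)\binom{d'+1}{t}.
\]
Its download is $d'\beta=(t-1)\alpha$, as for a layer of size $t$. Each unit of its storage carries $(1-1/t)(1-e/\nu)$ units of file.

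For each $t=2,\ldots,m+1$, place weighted copies of this code on sets of $\nu$ nodes, as in the proof of Theorem \ref{thm-cap}, until fewer than $\nu$ nodes have part of their $x_{j,t}$ left. Discard what is left, which loses at most $m\nu\amax$ in total. Any $k$ nodes, and so any $d$ nodes, include at least $d'$ nodes from each set of size $\nu$. Hence recovery and repair are possible in every copy, and (\ref{xs}) gives the lower bound.

For the last claim take $\nu=m+e+1+\lceil\sqrt{n(e+1)}\,\rceil$ and use $\Phi\le n\amax$.
\end{proof}

\end{document}
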